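\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Hq}{\mathcal{H}}
\newcommand{\spa}{\operatorname{span}}
\newcommand{\av}{\operatorname{av}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\e}{\varepsilon}
\def\<{\langle}
\def\>{\rangle}
\def\n{\nabla}
\def\d{\partial}
\def\a{\alpha}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\proof{\noindent\emph{Proof: }}
\def\qed{\hfill$\square$\medskip}

\begin{document}

\title{Superconformal surfaces with prescribed metric}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every closed Riemannian surface has a smooth isometric embedding in $\R^6$ whose ellipse of curvature is everywhere a nondegenerate circle, so that Wintgen's inequality is an equality at all points. The embedding can be taken real analytic if the metric is. We also show that every smooth metric is locally induced by such a surface in $\R^5$, and that five is the least dimension with this property.
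\end{abstract}

Let $f\colon M^2\to\R^n$ be an isometric immersion with second fundamental form $\a$. As $X$ runs over the unit tangent vectors at a point, $\a(X,X)$ traces the \emph{ellipse of curvature}. The surface is \emph{superconformal} when all these ellipses are circles of positive radius. Away from umbilical points, this is the case of equality in the inequality
$$
K+|K_N|\leq\|H\|^2
$$
of Wintgen \cite{Wi} and Guadalupe--Rodr\'iguez \cite{GR} between the Gauss, normal and mean curvatures.

The classical superconformal surfaces come from holomorphic data or from minimal surfaces. Those in $\R^4$ were parametrized by Dajczer and Tojeiro \cite{DT}. In higher codimension, Dajczer and Vlachos \cite{DV} noted that almost all known examples were conformally equivalent to minimal surfaces, and obtained new ones as pedal surfaces of $2$-isotropic minimal surfaces. Related constructions enter the classification of Willmore spheres; see \cite{MWW} and \cite{MPW}. All these surfaces are real analytic, and their metrics are very special.

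This leaves open how restrictive superconformality really is in low codimension. We show that from codimension four on it imposes no restriction at all on the intrinsic geometry of a closed surface.

A map $f\colon M^2\to\R^n$ is \emph{free} if $f_x,f_y,f_{xx},f_{xy},f_{yy}$ are linearly independent in any local coordinates. This means that $f$ is an immersion whose first normal spaces have dimension three. If $z$ is an isothermal coordinate of an immersion $f$ and $\d=\d/\d z$, the quartic form
$$
Q(f)=2\,\mathrm{Re}\big(\<\a(\d,\d),\a(\d,\d)\>\,dz^4\big)
$$
is globally defined, even if $M^2$ is not orientable. A free immersion has no umbilical points, so it is superconformal exactly when $Q(f)=0$.

\begin{theorem}\label{main}
Any closed Riemannian surface $(M^2,g)$, orientable or not, admits a smooth isometric superconformal embedding in $\R^6$. More generally, let $n\geq6$ and let $q$ be a smooth trace-free quartic form on $M^2$. Then there is a free isometric embedding $f\colon M^2\to\R^n$ with $Q(f)=q$. Moreover:
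\begin{itemize}
\item[(i)] $f$ can be taken uniformly close to any given free embedding whose induced metric is strictly smaller than $g$.
\item[(ii)] $f$ can be taken $C^1$-close to any given free isometric embedding.
\item[(iii)] In both cases, $f$ can be taken real analytic if $g$ and $q$ are.
\end{itemize}
\end{theorem}

For $n\geq7$ a generic map is a free embedding, so part $(i)$ then applies to every smooth strictly short map. For the local problem we determine the optimal dimension.

\begin{theorem}\label{local}
Any point of any smooth Riemannian surface has a neighborhood that admits a smooth isometric superconformal embedding in $\R^5$. The same statement for $\R^4$ is false.
\end{theorem}

The closest earlier work that we know is Gromov's study of isometric immersions with prescribed quartic form $\|\a(X,X)\|^2$ in \cite[3.1.5]{Gr}, which requires a much larger codimension. G\"unther \cite{Gu2} constructed free isometric embeddings of surfaces in $\R^{10}$. If nothing is asked of the second fundamental form, closed surfaces embed isometrically in $\R^5$ by \cite[3.2.4]{Gr} and immerse isometrically in $\R^4$ by the recent preprint \cite{OA}. We do not use the last two results.

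The proof of Theorem \ref{main} has two parts. The first produces a free isometric embedding in $\R^6$. It follows the scheme of Nash \cite{Na1}, \cite{Na2} and G\"unther \cite{Gu2}, and we use convex integration \cite{Gr} to find corrugations that preserve freeness with only one spare direction. The second part changes $Q(f)$ by fourth powers of linear forms, as in Gromov's work, by applying to second derivatives the corrugation of Kuiper \cite{Ku} in the form given in \cite{CDS}. That only yields approximate solutions. The key point is that the system prescribing both the metric and $Q$ is \emph{elliptic} at free immersions, and that its linearization can be solved with bounds that do not depend on the frequency of the corrugation. Thus each step can be made exact, and the construction ends after finitely many steps.

\section{Preliminaries}

From now on $(M^2,g)$ is closed and $\n$ is its Levi-Civita connection. For maps $u,v\colon M^2\to\R^n$ we write $du\cdot dv$ for the symmetric part of $\<du,dv\>$. The trace-free part of a quartic form $\Phi$ is
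$$
[\Phi]=2\,\mathrm{Re}\big(\Phi(\d,\d,\d,\d)\,dz^4\big),
$$
and $\Hq$ is the rank two bundle of trace-free quartic forms. The mean of a function of $t\in\Sf^1=\R/2\pi\mathbb{Z}$ is denoted by $\av$. The Bessel function $J_0(a)=\av(e^{ia\sin t})$ decreases from $1$ to $0$ on $[0,j_0]$, and its first zero satisfies $j_0<\pi$.

If $f$ is free, $O_f\subset M^2\times\R^n$ is the rank five bundle spanned by its first and second derivatives. Suppose that $n\geq6$ and that $(x,y)$ are coordinates on an open disc $\Omega\subset M^2$. Apply the Gram--Schmidt process to
$$
f_y,\ f_{yy},\ f_x,\ f_{xy},\ f_{xx}
$$
in this order, and call $e_0,e_1,e_2$ the last three vectors obtained. Let $e_3$ be a smooth unit field on $\Omega$ orthogonal to $O_f$. We call $e_0,\dots,e_3$ an \emph{adapted frame}.

\begin{lemma}\label{dec}
$(i)$ Any Riemannian metric on $M^2$ is a finite sum of terms $r^2dx^2$, where $(x,y)$ are coordinates on a disc $\Omega$, and $r$ is a smooth function that is positive on an open disc $D\Subset\Omega$ and vanishes elsewhere.

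$(ii)$ Any smooth section of $\Hq$ is a finite sum of terms $[r^2dx^4]$, with $r,x$ as above and $\|dx\|\leq1$ on $D$.
\end{lemma}

\proof Given a point, take functions $x_1,x_2,x_3$ whose differentials there are unit covectors with arguments $0,\pi/3,2\pi/3$ for the metric in question. In case $(i)$, near that point the metric is a combination of the $dx_j^2$ with positive smooth coefficients. In case $(ii)$, the $[dx_j^4]$ span $\Hq$ at the point and add up to zero. Hence, nearby they satisfy a linear relation with positive smooth coefficients, and any section is a positive combination of them. Now use a partition of unity $\sum\varphi_i^2=1$ with each $\varphi_i$ positive exactly on a small disc, and rescale the coordinates.\qed

We use two known theorems. The first is due to Gromov and Eliashberg \cite{GE}; see also \cite{Gr}. If $n>k(k+3)/2$ and there is an injective bundle map $TM\oplus S^2TM\to M\times\R^n$, then the manifold $M^k$ has a free map to $\R^n$. For a closed surface the total Stiefel--Whitney class of $TM\oplus S^2TM$ is
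$$
(1+w_1+w_2)(1+w_1)=1,
$$
since $w_2=w_1^2$. So this rank five bundle is trivial. Freeness is an open condition and a generic map to $\R^6$ is an embedding. Therefore \emph{every closed surface has a free embedding in $\R^6$}.

The second is G\"unther's perturbation theorem \cite{Gu1}, \cite{Gu2}. For a smooth free $f$, let $\mathcal{E}_f$ be the inverse of the bundle isomorphism
$$
O_f\to T^*M\oplus S^2T^*M,\qquad v\mapsto(\<df,v\>,\<\n^2f,v\>).
$$
There is $\theta>0$, independent of $f$, with the following property, where all norms are those of $C^{2,1/2}$. If $h$ is a smooth symmetric tensor with $\|\mathcal{E}_f\|^2\|h\|\leq\theta$, then there is a smooth map $v$ such that
\be\label{gun}
d(f+v)\cdot d(f+v)=df\cdot df+h,\qquad \|v\|\leq\theta^{-1}\|\mathcal{E}_f\|\,\|h\|.
\ee

We also need a standard form of Graves' surjectivity theorem.

\begin{lemma}\label{graves}
Let $\Z,\Y$ be Banach spaces, $A\colon\Z\to\Y$ a bounded linear map and $B\colon\Z\times\Z\to\Y$ a symmetric bilinear map of norm at most $\Lambda$. Assume that for each $Y\in\Y$ there is $z$ with $|z|\leq C|Y|$ and $|Az-Y|\leq|Y|/2$. If $32C^2\Lambda|Y|\leq1$, then there is $z$ such that
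$$
Az+B(z,z)=Y,\qquad |z|\leq4C|Y|,
$$
and $A+2B(z,\cdot)$ is onto.
\end{lemma}

\proof Summing a geometric series, we can solve $Az=Y$ for any $Y$ with $|z|\leq2C|Y|$. Set $z_0=0$, and solve in this way $Az_1=Y$ and
$$
A(z_{k+1}-z_k)=B(z_{k-1},z_{k-1})-B(z_k,z_k).
$$
By induction, $|z_k|\leq4C|Y|$ and $|z_{k+1}-z_k|\leq|z_k-z_{k-1}|/2$. The limit $z$ is a solution. Since $2B(z,\cdot)$ has norm at most $1/(4C)$, another geometric series gives the last claim.\qed

\section{The proofs}

We first construct free isometric embeddings. In the next two lemmas $f\colon M^2\to\R^n$, $n\geq6$, is a free embedding with adapted frame $e_0,\dots,e_3$, and $r,x,y,D,\Omega$ are as in Lemma \ref{dec}$(i)$. Set $F=\spa\{e_0,\dots,e_3\}$ and $\ell=\<f_x,e_0\>>0$. Consider the loop of unit normal vectors
$$
b=\cos t\,\cos(\sin t)\,e_1-\cos t\,\sin(\sin t)\,e_2+\sin t\,e_3.
$$
Then $\av b=0$ and $\<b_t,e_3\>=\cos t$. Moreover,
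\be\label{eight}
\<b_t,e_2\>=\sin1>0\quad\text{whenever}\quad\<b_t,e_3\>=0.
\ee

\begin{lemma}\label{loop}
There is a smooth map $\gamma\colon\Omega\times\Sf^1\to\R^n$, as close to $f_x+rb$ as we wish and equal to it outside a compact subset of $D$, such that:
\begin{itemize}
\item[(i)] $\gamma-f_x\in F$, $\av\gamma=f_x$ and $\|\gamma\|^2=\|f_x\|^2+r^2$.
\item[(ii)] $f_y,f_{yy},\gamma,\gamma_y,\gamma_t$ are linearly independent on $D\times\Sf^1$.
\end{itemize}
\end{lemma}

\proof The map $\gamma^0=f_x+rb$ satisfies $(i)$. Its $F$-component $\omega=\ell e_0+rb$ has length $\rho=(\ell^2+r^2)^{1/2}$. Let $N$ be the orthogonal complement of $\spa\{\omega,b_t\}$ in $F$. It is an oriented plane bundle over $\Omega\times\Sf^1$, which we regard as a complex line bundle. The $N$-component $\sigma$ of $e_1$ never vanishes, because $\ell>0$ and, by (\ref{eight}), $b_t$ is never parallel to $e_1$. Write the $N$-component of $\gamma^0_y$ as $w\sigma$, with $w$ complex valued. Then $\gamma^0$ satisfies $(ii)$ wherever $w\neq0$.

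Over $\d D$ we have $\gamma^0_y=f_{xy}$, so $w$ is real and positive there. Choose $\chi\in C_c^\infty(D)$, $0\leq\chi\leq1$, so that $w\neq0$ and $|\arg w|<\pi-j_0$ over the points of $D$ where $\chi<1$. If $c>\max_{\bar D\times\Sf^1}|w|$, then
\be\label{avoid}
w+c\chi\,e^{ij_0\sin\tau}\neq0\quad\text{on }\bar D\times\Sf^1\text{ for all }\tau.
\ee
Since $J_0(j_0)=0$, the function $e^{ij_0\sin\tau}$ has a periodic primitive $L$. For a positive integer $k$, set $\zeta=c\chi L(\tau+kt)\sigma$. For a small parameter $\nu$, define
$$
\gamma=f_x-\ell e_0+\rho\,\frac{\omega+\nu\zeta+\xi}{\|\omega+\nu\zeta+\xi\|},
$$
where $\xi=\xi(x,y,\tau,\nu)\in F$ is to be determined by $\av\gamma=f_x$.

This condition holds at $\nu=0$, $\xi=0$. Its derivative there with respect to $\xi$ is
$$
\Lambda=\av(I-\rho^{-2}\omega\otimes\omega),
$$
which is positive definite on $F$ over $D$. The implicit function theorem gives a smooth $\xi$ over a neighborhood of the support of $\chi$. It vanishes where $\chi$ does, so we extend it by zero. At $\nu=0$ we have $\xi_\nu=-\Lambda^{-1}\av\zeta$. Integration by parts in $t$ gives $\av\zeta_\tau=O(1/k)$.

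Now substitute $\tau=y/\nu$. Then $(i)$ holds, and
$$
\gamma=\gamma^0+O(\nu),\qquad\gamma_t=\gamma^0_t+O(\nu),\qquad
\gamma_y=\gamma^0_y+\zeta_\tau+O(1/k)+O(\nu),
$$
where only the constants in $O(\nu)$ depend on $k$. By (\ref{avoid}), the $N$-component of $\gamma^0_y+\zeta_\tau$ is bounded away from zero independently of $k$. Taking first $k$ large and then $\nu$ small gives $(ii)$ over the support of $\chi$. Elsewhere $\gamma=\gamma^0$ and $w\neq0$.\qed

\begin{lemma}\label{metric}
There are free embeddings, arbitrarily uniformly close to $f$, with induced metric $df\cdot df+r^2dx^2$.
\end{lemma}

\proof We look for an approximate solution $f^\e(x,y)=\Phi(x,y,x/\e,\e)$, where $\Phi(x,y,t,\e)$ is a polynomial in $\e$ with smooth coefficients, periodic in $t$ and equal to $f$ outside $D$. The error in the metric is obtained by setting $t=x/\e$ in
\begin{align*}
R_{11}&=\|\Phi_x+\e^{-1}\Phi_t\|^2-\|f_x\|^2-r^2,\\
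R_{12}&=\<\Phi_x+\e^{-1}\Phi_t,\Phi_y\>-\<f_x,f_y\>,\\
R_{22}&=\|\Phi_y\|^2-\|f_y\|^2.
\end{align*}
Let $R^k_{ij}$ be the coefficient of $\e^k$ in $R_{ij}$, and let $\Gamma\in F$ be the primitive in $t$ of $\gamma-f_x$ with zero mean. We claim that for each $m\geq1$ there is $\Phi=f+\e\Gamma+O(\e^2)$ such that
\be\label{ind}
R^k_{ij}=0\ \text{ for }k<m,\qquad R^m_{22}\ \text{ is independent of }t.
\ee

For $m=1$ take $\Phi=f+\e\Gamma$. Then (\ref{ind}) follows from Lemma \ref{loop}$(i)$ and from $\<f_y,\Gamma_y\>=-\<f_{yy},\Gamma\>=0$.

Assume (\ref{ind}). First add to $\Phi$ a term $\e^mv(x,y)$, where $v\in O_f$ is normal to $f$ and $2\<v,f_{ij}\>=\av R^m_{ij}$. Since $\av\gamma=f_x$, afterwards $R^m_{22}=0$, and $R^m_{11}$ and $R^m_{12}$ have zero mean. Next add a term $\e^{m+1}W(x,y,t)$ with $\av W=0$. This changes $R^m_{12}$, $R^{m+1}_{22}$ and $R^m_{11}$ by
$$
\<f_y,W_t\>,\qquad 2\<f_y,W\>_y-2\<f_{yy},W\>\qquad\text{and}\qquad2\<\gamma,W_t\>,
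$$
respectively. Write $W=W'+W''$ with $W'\in\spa\{f_y,f_{yy}\}$ and $W''\in F$. Choose $\<f_y,W'\>$ to cancel $R^m_{12}$, and then $\<f_{yy},W'\>$ to make $R^{m+1}_{22}$ independent of $t$. The function $\<\gamma,W'_t\>=\<f_x,W'_t\>$ has zero mean. So it remains to solve
$$
\<\gamma,Z\>=\varphi,\qquad\av Z=0
$$
for $Z=W''_t\in F$, where $\varphi$ is given, has zero mean and vanishes outside $D$.

Where $\gamma=f_x+rb$, a solution is $Z=\varphi e_0/\ell$. Over $D$, let $\hat\gamma$ be the normalized $F$-component of $\gamma$. The operator $\av(I-\hat\gamma\otimes\hat\gamma)$ is invertible because $\gamma_t\neq0$. Hence
$$
Z=\varphi\hat\gamma/\rho+(I-\hat\gamma\otimes\hat\gamma)\xi
$$
is a solution for a unique $\xi(x,y)\in F$. A partition of unity independent of $t$ glues the two solutions. All added terms vanish outside $D$, and the claim follows.

Now fix $m$. Up to terms $O(\e)$, the vectors
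\be\label{five}
f^\e_y,\quad f^\e_{yy},\quad f^\e_x,\quad f^\e_{xy},\quad f^\e_{xx}/(1+r/\e)
\ee
are $f_y$, $f_{yy}$, $\gamma$, $\gamma_y$ and $(\e^{-1}\gamma_t+T)/(1+r/\e)$, where $T(x,y,t)$ is smooth and equals $f_{xx}$ outside $D$. Take a sequence $\e\to0$ and points of $\bar D\times\Sf^1$ converging to $(p,t)$, along which $r/(r+\e)\to s\in[0,1]$.

If $p\in D$, the vectors (\ref{five}) converge to $f_y,f_{yy},\gamma,\gamma_y,\gamma_t/r$, which are independent by Lemma \ref{loop}. If $p\in\d D$, then $\gamma=f_x+rb$ near $p$, and the limits are
$$
f_y,\quad f_{yy},\quad f_x,\quad f_{xy},\quad sb_t+(1-s)f_{xx}.
$$
These are independent as well, since by (\ref{eight}) the last one has a nonzero component in $\spa\{e_2,e_3\}$. Thus the bounded vectors (\ref{five}) have Gram determinant bounded away from zero on $\bar D$ as $\e\to0$.

In particular, $f^\e$ is free. Since $\|f^\e\|_{C^j}=O(\e^{-j})$, Cramer's rule gives $\|\mathcal{E}_{f^\e}\|_{C^3}=O(\e^{-k_0})$ with $k_0$ independent of $m$. The error in the metric is $O(\e^{m-3})$ in $C^3$. Choose $m>2k_0+3$. For small $\e$, (\ref{gun}) corrects $f^\e$ to a smooth map $f'$ with the required metric, and $\|f'-f^\e\|_{C^2}\to0$. So $f'$ is free.

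Finally, $f'=f+o(1)$ and $df'=df+(\gamma-f_x)dx+o(1)$, where $\gamma-f_x$ is as close as we wish to the normal field $rb$. If $\pi$ is the nearest point projection onto $f(M^2)$, then $f^{-1}\circ\pi\circ f'$ is $C^1$-close to the identity. Therefore $f'$ is an embedding.\qed

We turn to the quartic form. For maps $u,v\colon M^2\to\R^n$ define
$$
B(u,v)=\big(du\cdot dv,\ [\<\n^2u,\n^2v\>]\big).
$$
Then $B(f,f)=(g,q)$ says that $f$ is isometric and $Q(f)=q$. For a symmetric tensor $h$ set $\K h=\dv\dv h-\Delta\tr h$. Bochner's formula gives
\be\label{gauss}
\K(du\cdot dv)=\<\Delta u,\Delta v\>-\sum_{i,j}\<\n^2_{ij}u,\n^2_{ij}v\>-K\tr(du\cdot dv)
\ee
in an orthonormal frame. Note that no third derivatives occur on the right.

Let $\|\cdot\|_k$ be the norm of the Sobolev space $W^{k,4}$. For $0<\e\leq1$ set
$$
|T|_k=\|T\|_k+\e\|T\|_{k+1}.
$$
Let $\X=W^{3,4}(M^2,\R^n)\subset C^{2,1/2}$ with the norm $|\cdot|_2$. Let $\Y$ be the Banach space of pairs $(h,q)$, where $h$ is a symmetric tensor and $q$ a section of $\Hq$, for which
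$$
|(h,q)|=|h|_1+|\K h|_0+|q|_0
$$
is finite. The spaces do not depend on $\e$, only their norms do. The Gagliardo--Nirenberg inequality gives
\be\label{sup}
\sup\|T\|\leq C\|T\|_0^{1/2}\|T\|_1^{1/2}\leq C\e^{-1/2}|T|_0.
\ee
From (\ref{gauss}), (\ref{sup}) and Leibniz' rule we obtain
\begin{align}
|B(u,v)|&\leq C_1\e^{-1/2}|u|_2\,|v|_2,\label{b1}\\
|B(u,v)|&\leq C_1\big(\|u\|_{C^2}+\e\|u\|_{C^3}\big)|v|_2.\label{b2}
\end{align}
Here and below, \emph{numbered constants depend only on $(M^2,g)$ and $n$}, and no constant depends on $\e$.

Let $f$ be a smooth free isometric immersion. For a symmetric tensor $S$, let $E_fS=\mathcal{E}_f(0,S)$ be the first normal vector with $\<\a,E_fS\>=S$. Set
$$
\mu(f)=\min\{1,\ \min\|\a(T)\|\},
$$
where $T$ runs over the unit vectors of $S^2TM$. Then $\|E_f\|\leq1/\mu(f)$ pointwise. For a tangent field $X$ write $DX=\frac12\mathcal{L}_Xg$, and define
$$
v(X,S)=f_*X+E_fS.
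$$
Differentiating $\<\a,v(X,S)\>=S$ twice, we find
\be\label{lin}
B(f,v(X,S))=\big(DX-S,\ [\n^2S]+P_f\,v(X,S)\big),
\ee
where
$$
P_fv=-2[\<\n^3f,\n v\>]-[\<\n^4f,v\>]
$$
is a first order operator. Thus the leading part of (\ref{lin}) does not depend on $f$. The next lemma inverts it.

\begin{lemma}\label{param}
There is a linear map $Y=(h,q)\in\Y\mapsto(X,S,q_0)$, with $q_0$ in a fixed finite dimensional space of smooth sections of $\Hq$, such that
$$
DX-S=h,\qquad[\n^2S]=q-q_0,\qquad|X|_2+|S|_2+\|q_0\|_0\leq C_2|Y|.
$$
Consequently, for a smooth free isometric immersion $f$, the image under $B(f,\cdot)$ of the $W^{3,4}$ sections of $O_f$ is closed and of finite codimension in $\Y$. It has a complement spanned by pairs $(0,\vartheta)$ with $\vartheta$ smooth.
\end{lemma}

\proof Denote the trace-free part of a symmetric $2$-tensor by a circle. The operators $X\mapsto(DX)^\circ$ and $X\mapsto[\n^2DX]$ act between rank two bundles. On the $(1,0)$-part of the form dual to $X$ they are $\n_\d$ and $\n_\d^3$, so they are elliptic. Hence there are $X_1$ and $X_2$, linear in $h$ and $q$, with
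$$
(DX_1)^\circ=h^\circ-h',\qquad[\n^2DX_2]=q-q'.
$$
Here $h'$ and $q'$ are the $L^2$ projections onto the cokernels, which are finite dimensional and smooth. For $k=0,1$ we have
$$
\|X_1\|_{k+2}\leq C\|h\|_{k+1},\qquad\|X_2\|_{k+3}\leq C\|q\|_k.
$$

Write $S_1=DX_1-h=\psi g-h'$. The linearization of the scalar curvature is $h\mapsto\K h-K\tr h$. By naturality, $\K DX_1=X_1(K)+K\dv X_1$, which is of first order in $X_1$. Since $\K(\psi g)=-\Delta\psi$, we have
$$
\Delta\psi=\K h-\K DX_1-\K h'.
$$
Therefore $\|S_1\|_{k+2}\leq C(\|h\|_{k+1}+\|\K h\|_k)$ for $k=0,1$. As $[\n^2(\psi g)]=0$, we may take
$$
X=X_1+X_2,\qquad S=S_1+DX_2,\qquad q_0=q'+[\n^2h'].
$$

By (\ref{lin}), the map $Y\mapsto B(f,v(X,S))$ is the identity plus a compact operator, and it preserves the first component. The remaining claims follow, since smooth sections of $\Hq$ are dense in $W^{1,4}$.\qed

We identify a section $\vartheta$ of $\Hq$ with $(0,\vartheta)\in\Y$.

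\begin{lemma}\label{reg}
Let $f\in C^{2,1/2}$ be an isometric immersion with $Q(f)$ smooth. Suppose that $f=f_0+w$, where $f_0$ is smooth and $w$ is a section of a smooth rank five bundle $O\subset M^2\times\R^n$. If no nonzero vector of $O$ is orthogonal to $df$ and $\n^2f$, then $f$ is smooth. If, in addition, $g$, $Q(f)$, $f_0$ and $O$ are real analytic, then so is $f$.
\end{lemma}

\proof The five components of $w$ satisfy the five second order equations
$$
\<\Delta f,df\>=0,\qquad[\<\n^2f,\n^2f\>]=Q(f),\qquad\|\Delta f\|^2-\|\n^2f\|^2=2K.
$$
Let $v\in O$ be in the kernel of the symbol of the linearized system at a covector $\xi\neq0$. The first pair of equations gives $\<v,df\>=0$. The second gives $[\xi^2\<\n^2f,v\>]=0$, that is, $\<\n^2f,v\>=\psi g$ for some number $\psi$. The last equation then gives $\psi\|\xi\|^2=0$. Thus $v=0$, and the system is elliptic. Now apply the smooth and analytic regularity theorems for nonlinear elliptic systems \cite[6.7, 6.8]{Mo}.\qed

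The following is the main step. It is essential that the admissible size of $r$ depends on $f$ only through $\mu(f)$.

\begin{lemma}\label{step}
There is $\kappa>0$, depending only on $(M^2,g)$ and $n\geq6$, with the following property. Let $f\colon M^2\to\R^n$ be a smooth free isometric embedding. Let $\vartheta=[r^2dx^4]$ be as in Lemma \ref{dec}$(ii)$, with $\max r\leq\kappa\mu(f)$. Let $V$ be a finite dimensional space of smooth sections of $\Hq$ such that
\be\label{hyp}
B(f,\X)+\R\vartheta+V=\Y.
\ee
Then, for any $\eta>0$, there is a smooth free isometric embedding $f'$ with $\|f'-f\|_{C^1}<\eta$ and $\mu(f')>\mu(f)-\eta$, such that
$$
Q(f')-Q(f)-\vartheta\in V\qquad\text{and}\qquad B(f',\X)+V=\Y.
$$
\end{lemma}

\proof \emph{Step 1: an approximate solution.} In an adapted frame we have $\<\n^2f,e_2\>=c\,dx^2$ with $c>0$, and $\<\n^2f,e_3\>=0$. Let $\beta\colon\R\to(-j_0,j_0)$ be the smooth increasing odd function with $J_0(\beta(s))=(1+s^2)^{-1/2}$. Set $a=\beta(r/c)$ and
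$$
Z=\sqrt{c^2+r^2}\,\big(\cos(a\sin t)\,e_2+\sin(a\sin t)\,e_3\big).
$$
Then $\av Z=ce_2$. So there is a unique $\Psi\in\spa\{e_2,e_3\}$, periodic in $t$, with $\Psi_{tt}=Z-ce_2$ and $\av\Psi=0$. It vanishes outside $D$. Define
$$
f^\e=f+u,\qquad u(x,y)=\e^2\Psi(x,y,x/\e).
$$
The function $\sqrt{1+s^2}\,\beta(s)/s$ is bounded. Hence $\|\Psi_{tt}\|$ and $\|\Psi_{ttt}\|$ are at most an absolute constant times $r$. Since $\|dx\|\leq1$, for small $\e$ we have
\be\label{size}
\|u\|_{C^1}=O(\e),\qquad\|u\|_{C^2}+\e\|u\|_{C^3}\leq C_3\kappa\mu(f).
\ee
Up to $O(\e)$, passing from $\n^2f$ to $\n^2f^\e$ replaces the component $ce_2\,dx^2$ by $Z\,dx^2$. Therefore
\be\label{gram}
\|\n^2f^\e(T)\|^2=\|\n^2f(T)\|^2+r^2\big(dx^2(T)\big)^2+O(\e)
\ee
for unit $T\in S^2TM$. We claim that
\be\label{approx}
|B(f^\e,f^\e)-B(f,f)-\vartheta|=O(\e).
\ee

Indeed, $\Psi_t$ is orthogonal to $df$, so the change $h$ in the metric is divisible by $\e^2$. By (\ref{gauss}), the term of order zero in $\K h$ is a multiple of $\<\Psi_{tt},\n^2f(\d_y,\d_y)\>$, which vanishes. Together with (\ref{gram}), this shows that $h$, $\K h$ and the error in the quartic form are, respectively,
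\be\label{shape}
\e^2G_1,\qquad\e G_2,\qquad\e G_3.
\ee
Here each $G_i(x,y,t,\e)$ is smooth up to $\e=0$, periodic in $t$, and evaluated at $t=x/\e$. This proves (\ref{approx}).

The derivation of (\ref{shape}) did not use that $f$ is isometric. Given a smooth map $v$ and $\lambda\in\R$, apply it to $f+\tau v$ and $(1+\tau\lambda)r$ for small $\tau$, with adapted frames smooth in $\tau$. Then the $G_i$ are also smooth in $\tau$. Differentiating at $\tau=0$, we obtain smooth maps $v^\e=v+\e^2\Psi_\tau(x,y,x/\e)$ with
\be\label{low}
|v^\e|_2=O(1),\qquad|B(f^\e,v^\e)-B(f,v)-\lambda\vartheta|=O(\e).
\ee

\emph{Step 2: the linearized equation at $f^\e$.} Let $Y\in\Y$ with $|Y|=1$, and take $(X,S,q_0)$ from Lemma \ref{param}. We treat the high and low frequencies of $(X,S)$ separately.

Given $\delta>0$, mollification in a fixed finite atlas provides an operator $J$ on tensor fields that is bounded from $L^4$ to every $C^k$, has norm at most $C_4$ on $W^{2,4}$ and on $W^{3,4}$, and satisfies
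$$
\|T-JT\|_k\leq\delta\|T\|_{k+1},\qquad k=1,2.
$$
Set $v'=v(X-JX,S-JS)$. Let $C_f$ denote constants that may depend on $f$, but not on $\delta$, $\e$ or $Y$. Separating the terms in which all derivatives fall on $X-JX$ or $S-JS$, we get
$$
|v'|_1\leq C_f\delta,\qquad|v'|_2\leq C_5/\mu(f)+C_f\delta.
$$
By (\ref{lin}) we have $|B(f,v')-(Y-Y')|\leq C_f\delta$, where
$$
Y'=\big(DJX-JS,\ [\n^2JS]+q_0\big).
$$
Using (\ref{b2}) and (\ref{size}), it follows that
$$
|B(f^\e,v')-(Y-Y')|\leq C_1C_3C_5\kappa+C_f\delta.
$$
Fix $\kappa$ so that $C_1C_3C_5\kappa\leq1/8$ and $C_3\kappa\leq1/2$. Then fix $\delta$ so that the right-hand side is at most $1/4$.

With $\delta$ fixed, the elements $Y'$ are bounded in every $C^k$, uniformly in $Y$ and $\e$. So they form a precompact subset of $\Y$ for the norm with $\e=1$, which dominates the others. By (\ref{hyp}) and the density of smooth maps in $\X$, there are finitely many smooth maps $v_j$, numbers $\lambda_j$ and sections $\vartheta_j\in V$ such that each $Y'$ lies within $1/8$ of one of the elements
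$$
B(f,v_j)+\lambda_j\vartheta+\vartheta_j.
$$
For that index $j$ and all small $\e$, (\ref{low}) gives
\be\label{half}
|B(f^\e,v'+v_j^\e)+\vartheta_j-Y|\leq1/2,\qquad|v'+v_j^\e|_2+\|\vartheta_j\|_1\leq C,
\ee
with $C$ independent of $Y$ and $\e$.

\emph{Step 3: the exact solution.} Let $\Z\subset\X\times V$ be the closed subspace of pairs $(v,\vartheta')$ such that $v$ is a section of $O_f$ plus a linear combination of the $v_j^\e$. By (\ref{half}), Lemma \ref{graves} applies to
$$
A(v,\vartheta')=2B(f^\e,v)+\vartheta'
$$
with a constant independent of $\e$. By (\ref{b1}) we may take $\Lambda=C_1\e^{-1/2}$, while the error (\ref{approx}) is $O(\e)$. Thus, for small $\e$, there is $(v,\vartheta')\in\Z$ with $|v|_2=O(\e)$ such that $f'=f^\e+v$ satisfies
$$
B(f',f')+\vartheta'=B(f,f)+\vartheta,\qquad B(f',\X)+V=\Y.
$$
In particular, $f'$ is isometric and $Q(f')=Q(f)+\vartheta-\vartheta'$.

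By (\ref{sup}) we have $\|v\|_{C^2}=O(\e^{1/2})$. So $f'\to f$ in $C^1$, and $f'$ is an embedding. By (\ref{gram}), it is free and $\mu(f')\geq\mu(f)-o(1)$. By (\ref{size}),
$$
\|\n^2f'-\n^2f\|\leq\mu(f)/2+o(1).
$$
Hence the orthogonal projection $O_{f'}\to O_f$ is an isomorphism, and Lemma \ref{reg} with $O=O_f$ shows that $f'$ is smooth.\qed

\noindent\emph{Proof of Theorem \ref{main}:} Start with a free embedding whose metric is strictly smaller than $g$. One is obtained by shrinking any free embedding in $\R^6\subset\R^n$. Decompose the difference of the two metrics by Lemma \ref{dec}$(i)$, and apply Lemma \ref{metric} once for each term. This gives a free isometric embedding uniformly close to the initial one. So it suffices to prove $(ii)$ and $(iii)$.

Let $f$ be a free isometric embedding. We first make the linearized operator onto. By Lemmas \ref{param} and \ref{dec}$(ii)$, there are forms $\vartheta_i=[r_i^2dx_i^4]$, $1\leq i\leq k$, with
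$$
B(f,\X)+\spa\{\vartheta_1,\dots,\vartheta_k\}=\Y.
$$
Apply Lemma \ref{step} successively for $i=1,\dots,k$, taking for $\vartheta$ a sufficiently small positive multiple of $\vartheta_i$ and $V=\spa\{\vartheta_{i+1},\dots,\vartheta_k\}$. We obtain a free isometric embedding $f_1$, $C^1$-close to $f$, with $B(f_1,\X)=\Y$.

Now write $q-Q(f_1)$ as a finite sum of terms $[r^2dx^4]$. Dividing each term into many equal parts, we may assume that $\max r\leq\kappa\mu(f_1)/2$ for all of them. Apply Lemma \ref{step} with $V=0$ once for each term. The number of steps is already fixed, so we can choose $\eta$ small enough that $\mu$ stays above $\mu(f_1)/2$ and the total change in $C^1$ is as small as we wish. The result is a smooth free isometric embedding $f_2$ with
$$
Q(f_2)=q\qquad\text{and}\qquad B(f_2,\X)=\Y.
$$
This proves $(i)$ and $(ii)$. For $q=0$ the surface $f_2$ is superconformal.

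Suppose that $g$ and $q$ are real analytic, and use the norms with $\e=1$. By Lemma \ref{param}, there are smooth maps $v_1,\dots,v_l$ such that $B(f_2,\cdot)$ is already onto when restricted to the sum of their span and the sections of $O_{f_2}$. Approximate $f_2$ and the $v_j$ in $C^6$ by real analytic maps $\tilde f$ and $\tilde v_j$. Let $\Z$ be the sum of the span of the $\tilde v_j$ and the $W^{3,4}$ sections of $O_{\tilde f}$.

Orthogonal projection from $O_{f_2}$ to $O_{\tilde f}$ differs from the inclusion by an operator of small norm on $W^{3,4}$. Hence $2B(\tilde f,\cdot)\colon\Z\to\Y$ satisfies the assumption of Lemma \ref{graves} with a uniform constant, while $B(\tilde f,\tilde f)$ is as close to $(g,q)$ as we wish. We obtain a solution of $B(f_3,f_3)=(g,q)$ with $f_3\in\tilde f+\Z$ that is $C^2$-close to $f_2$. It is a free embedding, and it is real analytic by Lemma \ref{reg}.\qed

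\noindent\emph{Proof of Theorem \ref{local}:} Let $p$ be the given point and $K_0$ the Gauss curvature there. We first find a model on the sphere that has curvature $K_0$ at one point.

The Veronese surface $\phi\colon\Sf^2\to\Sf^4\subset\R^5$ is superconformal, minimal in $\Sf^4$, and has curvature $1/3$. Its composition with any Moebius transformation of $\Sf^4$ is again superconformal. It is also free in $\R^5$, because the circle of curvature spans the normal plane in $\Sf^4$ and the mean curvature vector has a nonzero radial component. For $\|a\|<1$, one such transformation multiplies the metric by $(1-\|a\|^2)/(1-\<a,\phi\>)^2$. Fix $p_0\in\Sf^2$ and take $a=s\phi(p_0)$. Since $\Delta\phi=-2\phi$, the new curvature at $p_0$ has the sign of
$$
\frac13+\frac{2s}{1-s},\qquad-1<s<1,
$$
which can be positive, zero or negative. After a homothety we get a free superconformal immersion $f_0\colon\Sf^2\to\R^5$ whose metric $g_0$ has curvature $K_0$ at $p_0$.

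Both near $p$ and near $p_0$ there is an isothermal coordinate $z$ in which the metric reads $(1-K_0|z|^2/2+O(|z|^3))|dz|^2$. Identifying these coordinates, the given metric becomes $e^{2u}g_0$ with $u=O(|z|^3)$. Let $\chi$ be a cut-off function equal to $1$ near the origin, and set $u_\tau=\chi(z/\tau)u$. Its derivatives up to third order are bounded and its support shrinks to a point. Hence $u_\tau\to0$ in $W^{3,4}(\Sf^2)$ as $\tau\to0$.

We use $B$, $\X$ and $\Y$ for $(\Sf^2,g_0)$, with $n=5$ and $\e=1$. Take in (\ref{lin}) a field $X$ with vanishing $2$-jet at $p_0$, and $S=DX$. This shows that $B(f_0,\X)$ contains smooth sections of $\Hq$ with any prescribed value at $p_0$. On the other hand, a smooth section vanishing at $p_0$ is a $W^{1,4}$ limit of smooth sections vanishing near $p_0$. By Lemma \ref{param}, there is therefore a finite dimensional space $V$ of smooth sections vanishing near $p_0$ such that $B(f_0,\X)+V=\Y$.

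For small $\tau$, Lemma \ref{graves} gives $f\in\X$ close to $f_0$ and $\vartheta\in V$ with
$$
B(f,f)=(e^{2u_\tau}g_0,\vartheta).
$$
The map $f$ is free and conformal. For a conformal map, $\<\n^2f(\d,\d),\n^2f(\d,\d)\>=\<f_{zz},f_{zz}\>$ whichever conformal metric defines $\n$. Hence $Q(f)=\vartheta$. Lemma \ref{reg}, applied to the induced metric with $O=\Sf^2\times\R^5$, shows that $f$ is smooth. Near $p_0$ it is an isometric superconformal embedding of the given metric.

Finally, write a superconformal surface in $\R^4$ locally as a graph. Then $Q=0$ is a real analytic system of two second order equations for two functions. Its symbol at a covector $\xi\neq0$ sends a normal vector $v$ to a nonzero multiple of $[\xi^2\<\a,v\>]$. This is injective, because the circle of curvature spans the normal plane. By \cite{Mo} the surface is real analytic. So if the curvature of a metric vanishes to infinite order at $p$, but not identically near $p$, then no neighborhood of $p$ can be realized in $\R^4$.\qed

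\section{Final comments}

Our surfaces are not given by explicit parametrizations like those in \cite{DT} and \cite{DV}. In exchange, they lie far outside the classical families. Minimal surfaces in space forms, Willmore surfaces and pedal surfaces of minimal surfaces are real analytic, and so are their Moebius transforms. Hence, if the metric is nowhere real analytic in any coordinates, no open piece of a surface given by Theorem \ref{main} is conformally equivalent to one of them.
\medskip

We do not know whether the first statement of Theorem \ref{main} holds in $\R^5$. By Theorem \ref{local}, this is the only undecided dimension. There the elliptic system is determined, and the vector $e_3$ used in both corrugations is not available.

The answer is positive near the round sphere. The coordinates of the Veronese surface $\phi$ are spherical harmonics of degree two, so $\n^3\phi(\d,\d,\d)=0$ and $P_\phi=0$. The operators $\n_\d$ in the proof of Lemma \ref{param} are onto, since $\Sf^2$ carries no nonzero holomorphic differentials of positive order. Thus $q_0=0$ and $B(\phi,\X)=\Y$. By Lemmas \ref{graves} and \ref{reg}, any smooth metric $e^{2u}g_0$ on $\Sf^2$, with $g_0$ round and $u$ small in $W^{3,4}$, is induced by a superconformal immersion in $\R^5$.

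\end{document}
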